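\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath,mathtools,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{proposition*}{Proposition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathbb L}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pfrac}[2]{\left(\frac{#1}{#2}\right)}
\renewcommand{\bar}{\overline}
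\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title[Moments and signs of Kloosterman sums]{Moments and signs of Kloosterman sums of half-integral weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an asymptotic formula for every absolute moment of a Kloosterman sum of half-integral weight as the modulus runs over the positive integers. Among the moduli for which the sum is nonzero, each sign has density $\frac12$ and the logarithm of the absolute value is normally distributed. We also obtain asymptotics for all absolute moments of Hooley's sums over the roots of a polynomial congruence. These results follow from a mean value theorem for twisted multiplicative functions in which the largest prime factor of the modulus is unrestricted.
\end{abstract}

\maketitle

\section{Introduction}

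In 1918, Hardy and Ramanujan \cite{HR} expanded the partition function $p(n)$ in terms of the exponential sums
\[
 A_c(n)=\sum_{x(c)^\times}e^{\pi i s(x,c)}e(-nx/c),\qquad e(\theta)=e^{2\pi i\theta},
\]
where $s(x,c)$ is the Dedekind sum and $x$ runs over the reduced residues modulo $c$. These are Kloosterman sums of weight $\frac12$. Lehmer \cite{lehmer} proved that $|A_c(n)|\le 2^{\omega(c)}\sqrt c$, where $\omega(c)$ counts the prime divisors of $c$. This is the counterpart of the Weil bound for the ordinary Kloosterman sum $S(m,n,c)$.

It is an old problem to describe the size and the sign of such sums when the indices are fixed and $c$ varies. Hooley \cite{hooley} observed that the Chinese remainder theorem yields a saving on average. Fouvry and Michel \cite{FM1} proved that
\[
 \frac{X}{\log X}\exp\bigl((\log\log X)^{5/12}\bigr)\ll\sum_{c\le X}\frac{|S(1,1,c)|}{\sqrt c}\ll X(\log X)^{\frac{8}{3\pi}-1+\ep},
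\]
and Kowalski and Soundararajan \cite{KS} gave an upper bound for general twisted multiplicative functions. Recently Xi \cite{xi} and Jiang and Lau \cite{JL} determined the order of magnitude of the moments of $S(1,1,c)$. It agrees with the model in which the factors of the sum at the primes dividing $c$ are independent. Concerning signs, Fouvry and Michel \cite{FM2} showed that $S(1,1,c)$ changes sign along almost primes. In half-integral weight, the distribution along prime moduli follows from theorems of Duke, Friedlander, and Iwaniec \cite{DFI} and T\'oth \cite{toth}.

To our knowledge, neither an asymptotic formula for the first absolute moment nor the density of the signs has been found, in integral or in half-integral weight. The difficulty is that a positive proportion of the moduli have the form $c=kp$ with $p$ prime and $p>k^{100}$, say. Then $k$ occupies very few residue classes modulo $p$. An upper or lower bound can treat the factor at $p$ crudely or discard these moduli, but an asymptotic formula cannot.

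In this paper we solve both problems in half-integral weight. Let $\epsilon_x=1$ or $i$ according as $x\equiv1$ or $3\pmod 4$. Fix integers $m,n$, and let $K(c)$ and $D$ be given by one of the following.
\begin{enumerate}[(a)]
\item (Eta multiplier) $K(c)=c^{-1/2}A_c(n)$ and $D=1-24n$.
\item (Sali\'e sums) $D=mn\neq0$, $K(c)=0$ for even $c$, and for odd $c$
\[
 K(c)=\epsilon_c^{-1}c^{-1/2}\,T(m,n,c),\qquad T(m,n,c)=\sum_{x(c)^\times}\pfrac xc e\pfrac{m\bar x+nx}{c}.
\]
\item (Theta multiplier) $D=mn\ne0$, $K(c)=0$ if $4\nmid c$, and for $4\mid c$
\[
 K(c)=(1-i)\,c^{-1/2}\sum_{x(c)^\times}\epsilon_x\pfrac cx e\pfrac{m\bar x+nx}{c}.
\]
\end{enumerate}
The substitution $x\mapsto -x$ shows that $K(c)$ is real. Let $\delta_D=1$ if $D$ is a square and $\delta_D=\frac12$ otherwise, and define
\[
 \tau(t)=\delta_D\int_0^1|2\cos2\pi\theta|^t\,d\theta=\delta_D\frac{\Gamma(t+1)}{\Gamma(\frac t2+1)^2}.
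\]

\begin{theorem}\label{thm:main}
Suppose that $K$ is not identically zero (this is automatic in cases \textup{(a)} and \textup{(b)}). There is a continuous function $C:[0,\infty)\to(0,\infty)$ such that, for either choice of sign,
\[
 \sum_{\substack{c\le X\\ \pm K(c)>0}}|K(c)|^t\sim\tfrac12C(t)\,X(\log X)^{\tau(t)-1}\qquad(X\to\infty),
\]
uniformly for $t$ in bounded subsets of $[0,\infty)$.
\end{theorem}

The case $t=0$ says that the two signs are equally frequent. The case $t=1$ gives, for example,
\[
 \sum_{c\le X}\frac{|A_c(n)|}{\sqrt c}\sim C_n X(\log X)^{\frac2\pi-1}\qquad(n\ge1).
\]

\begin{corollary}\label{cor:clt}
Let $K$ be as in Theorem~\ref{thm:main}, and choose $c$ uniformly from the integers $c\le X$ with $K(c)\neq0$. As $X\to\infty$, the random variable
\[
 \frac{\log|K(c)|}{\bigl(\frac{\pi^2}{12}\delta_D\log\log X\bigr)^{1/2}}
\]
converges in law to a standard Gaussian.
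\end{corollary}

The method applies to congruences of any degree. Throughout, $f\in\Z[x]$ has degree $d\geq1$, leading coefficient $a_0$, distinct roots $\alpha_1,\dots,\alpha_d$, and splitting field $\LL$. Put
\[
 W_f(h;c)=\sum_{\substack{\nu(c)\\ f(\nu)\equiv0\,(c)}}e(h\nu/c).
\]
Hooley \cite{hooley} proved the equidistribution of the fractions $\nu/c$, for irreducible $f$ with $d\ge2$, by saving a small power of $\log X$ in $\sum_{c\le X}|W_f(h;c)|$. For $\sigma\in\Gal(\LL/\Q)$ let
\[
 I_\sigma(t)=\int\Bigl|\sum_{\sigma\alpha_i=\alpha_i}\xi(\alpha_i)\Bigr|^t d\xi,
 \qquad \tau_f(t)=\frac1{[\LL:\Q]}\sum_\sigma I_\sigma(t),
\]
where $\xi$ runs over the characters of the additive group $\Z\alpha_1+\dots+\Z\alpha_d$ and $d\xi$ is the Haar probability measure. For $f=x^2-D$ we have $\tau_f=\tau$.

\begin{theorem}\label{thm:hooley}
For every integer $h\ne0$ and every $t>0$ there is a constant $C>0$ such that
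\[
 \sum_{c\le X}|W_f(h;c)|^t\sim C\,X(\log X)^{\tau_f(t)-1}.
\]
\end{theorem}

\begin{remark*}
We use in an essential way that, at a prime modulus, these sums reduce to a bounded number of additive characters. This fails for $S(m,n,c)$, and we prove nothing new in integral weight.
\end{remark*}

Section~\ref{sec:mean} states the mean value theorem and derives the results above from it. Section~\ref{sec:background} contains the facts we need about sieves, local factors, and multiplicative functions. The mean value theorem is proved in Section~\ref{sec:proof}.

\section{The mean value theorem}\label{sec:mean}

The letter $p$ denotes a prime and $q$ a prime power. We write $q\parallel c$ if $q\mid c$ and $(q,c/q)=1$. A bar denotes an inverse to the modulus indicated by the context.

A \emph{system} $F$ is a collection of functions $F_q:(\Z/q\Z)^\times\to\C$. For $(a,c)=1$ we set
\[
 F(a;c)=\prod_{q\parallel c}F_q\bigl(a\,\bar{c/q}\bigr),\qquad F(c)=F(1;c),
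\]
so that $F(a;uv)=F(a\bar v;u)F(a\bar u;v)$ for coprime $u,v$. The sums $W_f(a;c)$ are of this form. Let $\av F(q)$ be the mean of $F_q$ and let $\lambda(q)$ be the mean of $|F_q|$. We extend both to multiplicative functions and put
\[
 M(X)=\frac X{\log X}\exp\Bigl(\sum_{p\le X}\frac{\lambda(p)}p\Bigr).
\]
The method of Hooley and of Fouvry and Michel gives the following.

\begin{proposition*}[Kowalski and Soundararajan \cite{KS}]
If $|F_p|\le B$ for all $p$, then the sum of $|F(c)|$ over squarefree $c\le X$ is $\ll_B M(X)(\log\log X)^B$.
\end{proposition*}

We will evaluate $\sum_{c\le X}F(c)$ with an error $o(M(X))$ when $F$ is built from the roots of $f$. For each $p\nmid a_0$ fix a prime $\mathfrak p$ of $\LL$ above $p$, and let
\[
 \cB(H)=\{k_1\alpha_1+\dots+k_d\alpha_d: k_i\in\Z,\ |k_i|\le H\}.
\]
For $T:\Z/p\Z\to\C$ write $\widehat T(b)=p^{-1}\sum_{a(p)}T(a)e(-ab/p)$. We say that $T$ has \emph{degree at most $H$} if every $b$ with $\widehat T(b)\ne0$ is congruent modulo $\mathfrak p$ to an element of $\cB(H)$.

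Let $B\ge\max(2,|a_0|)$ and $0<\kappa<1$. We call $F$ \emph{admissible}, with parameters $(f,B,\kappa)$, if the following hold.
\begin{enumerate}
\item[(A1)] We have $|F_q|\le B$ for all $q$, and $\sum_{x<p\le y}\lambda(p)/p\ge\kappa\log\frac{\log y}{\log x}-B$ for $2\le x\le y$.
\item[(A2)] For $p>B$, the function $F_p$ is a constant multiple of a real-valued function, and either $F_p=0$ or $\lambda(p)\ge\kappa$.
\item[(A3)] For $p>B$ and each integer $1\le H\le p^\kappa$ there are $T_p,R_p$ of degree at most $H$ with
\[
 |T_p|\le B,\qquad 0\le R_p\le B,\qquad \widehat R_p(0)\le BH^{-\kappa},
\]
such that $|F_p-T_p|\le R_p$ on $(\Z/p\Z)^\times$.
\end{enumerate}
Let $F^{(w)}$ be the system obtained by replacing $F_q$ with the constant $\av F(q)$ for every $q>w$.

\begin{theorem}\label{thm:mean}
Let $\ep>0$. There are $w$ and $X_0$, depending only on $\ep,f,B,\kappa$, such that for every admissible system $F$ and every $X\ge X_0$ we have
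\[
 \Bigl|\sum_{c\le X}F(c)-\sum_{c\le X}F^{(w)}(c)\Bigr|\le\ep M(X).
\]
\end{theorem}

The second sum involves only ordinary multiplicative functions. Indeed, if $F^\flat_q=F_q-\av F(q)$, then
\begin{equation}\label{eq:flat}
 F(a;c)=\sum_{\substack{c=rn\\(r,n)=1}}\av F(r)\,F^\flat(a\bar r;n).
\end{equation}
Let $\mathcal W$ be the finite set of $n$ such that $q\le w$ whenever $q\parallel n$. The terms of \eqref{eq:flat} with $n\in\mathcal W$ add up to $F^{(w)}(a;c)$, so
\begin{equation}\label{eq:Fw}
 \sum_{c\le X}F^{(w)}(c)=\sum_{n\in\mathcal W}\ \sum_{\substack{r\le X/n\\(r,n)=1}}\av F(r)\,F^\flat(\bar r;n).
\end{equation}

In the applications, finitely many primes behave differently from the rest. Let $Q\geq 1$ be a multiple of $2a_0\disc f$. We say that a sequence $K(c)$ is \emph{of type $f$} if, for some such $Q$ and every $u\mid Q^\infty$,
\begin{equation}\label{eq:type}
 K(uv)=P_u(v)\,W_f(h_u;v)\qquad\text{whenever }(v,Q)=1.
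\end{equation}
Here $h_u$ is a rational number whose numerator and denominator divide $Q^\infty$, read modulo $v$, and $P_u$ is periodic modulo a power of $Q$ and satisfies $P_u\ll_\ep u^\ep$. We use the convention $0^0=0$.

\begin{corollary}\label{cor:type}
Let $K$ be of type $f$ and not identically zero. For each $t>0$ there is a constant $C(t)>0$ such that
\begin{equation}\label{eq:abs}
 \sum_{c\le X}|K(c)|^t\sim C(t)\,X(\log X)^{\tau_f(t)-1}.
\end{equation}
If $f=x^2-D$ and $t_0>0$, then \eqref{eq:abs} holds uniformly for $0\le t\le t_0$ with $C$ continuous and positive, and uniformly in the same range
\begin{equation}\label{eq:signed}
 \sum_{\substack{c\le X\\K(c)\ne0}}K(c)|K(c)|^{t-1}=o\bigl(X(\log X)^{\tau(t)-1}\bigr).
\end{equation}
\end{corollary}

\begin{proof}
We use three lemmas from Section~\ref{sec:background}, with the notation $g_t$, $\cH$, $\gamma(t)$ introduced there. Put $M_t(X)=X(\log X)^{\tau_f(t)-1}$. Fix $u$, a power $Q'>1$ of $Q$ which is a period of $P_u$, and a character $\psi$ modulo $Q'$. By Lemma~\ref{lem:local} there is an admissible system with $F(v)=\psi(v)|W_f(h_u;v)|^t$, $\av F=\psi g_t$, and $\lambda=g_t$. By Lemma~\ref{lem:mult} we have $M(X)\asymp M_t(X)$.

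In \eqref{eq:Fw} only $n$ coprime to $Q$ contribute. For $n>1$ the function $r\mapsto F^\flat(\bar r;n)$ is a combination of nonprincipal characters modulo $n$ with bounded coefficients. Theorem~\ref{thm:mean} and Lemma~\ref{lem:mult} therefore give
\[
 \sum_{v\le X}\psi(v)|W_f(h_u;v)|^t=\bigl(\gamma(t)\mathbf 1_{\psi|_\cH=1}+o(1)\bigr)M_t(X).
\]
Let $\mu_u(t)$ be the mean of $|P_u|^t$ over the subgroup $\cH$ of $(\Z/Q'\Z)^\times$. Expanding $|P_u|^t$ in characters, we obtain
\begin{equation}\label{eq:fixed-u}
 \sum_{\substack{v\le X/u\\(v,Q)=1}}|K(uv)|^t=\Bigl(\frac{\gamma(t)\mu_u(t)}u+o(1)\Bigr)M_t(X).
\end{equation}

We have $|P_u|^t\ll u^{1/4}$, and $\sum_{u\mid Q^\infty}u^{-1/4}$ converges. By Lemma~\ref{lem:upper}, the left-hand side of \eqref{eq:fixed-u} is $\ll u^{-3/4}M_t(X)$ uniformly for $u\le\sqrt X$. The terms with $u>\sqrt X$ contribute $O(X^{3/4+\ep})$ in total, since $|W_f(h_u;v)|\le d^{\omega(v)}$. Summing over $u$ gives \eqref{eq:abs} with
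\[
 C(t)=\gamma(t)\sum_{u\mid Q^\infty}\frac{\mu_u(t)}u.
\]
If $K(uv)\neq0$, then $P_u(v)\ne0$ and $f$ has a root modulo each prime dividing $v$. Thus $v\in\cH$ and $\mu_u(t)>0$, so $C(t)>0$.

For $f=x^2-D$ every step is uniform in $t\in[0,t_0]$, and the series for $C(t)$ converges uniformly and has continuous terms. To prove \eqref{eq:signed}, we expand $P_u|P_u|^{t-1}$ (taken to be zero where $P_u=0$) in characters and use the signed system of Lemma~\ref{lem:local}. Now $\av F(p)\ll1/p$, so \eqref{eq:Fw} is $O_w(X/\log X)$ by Lemma~\ref{lem:upper} applied to the constant functions $|\av F(q)|$. This is $o(M_t(X))$ because $\tau(t)\ge\frac12$. The sum over $u$ is handled as before.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:hooley}]
It suffices to verify \eqref{eq:type}. For Theorem~\ref{thm:hooley} take $Q=|2ha_0\disc f|$. We have $W_f(h;uv)=W_f(h\bar v;u)W_f(h\bar u;v)$ and $W_f(h;1)=1$. Since $f$ has distinct roots, Hensel's lemma shows that the number of its roots modulo $u\mid Q^\infty$ is bounded.

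For Theorem~\ref{thm:main} take $f=x^2-D$ and $Q=24|D|$. In case (a), Selberg's formula (see \cite{whiteman}) can be written as
\[
 A_c(n)=\sqrt{\frac c{12}}\sum_{\substack{\nu(12c)\\\nu^2\equiv D\,(24c)}}\pfrac{12}\nu e\pfrac\nu{12c}.
\]
The Chinese remainder theorem gives \eqref{eq:type} with $h_u=1/(12u)$ and
\[
 P_u(v)=\frac1{\sqrt{12}}\sum_{\substack{\nu(12u)\\\nu^2\equiv D\,(24u)}}\pfrac{12}\nu e\pfrac{\nu\bar v}{12u}\ll_D1.
\]
In cases (b) and (c), the Chinese remainder theorem and quadratic reciprocity split the sum modulo $uv$ into two factors (see \cite{iwaniec}). The first is a sum of Sali\'e or theta type modulo $u$ with indices $m\bar v,n\bar v$. It depends only on $v$ modulo $4u$, and it is $O_{m,n,\ep}(u^{1/2+\ep})$ by the Weil bound for these sums. The second is
\[
 T(m\bar u,n\bar u,v)=\epsilon_v\sqrt v\pfrac{nu}vW_f(2/u;v),
\]
by Sali\'e's formula \cite[Lemma~12.4]{IK}. This proves \eqref{eq:type}. Theorem~\ref{thm:main} follows on adding and subtracting \eqref{eq:abs} and \eqref{eq:signed}.
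\end{proof}

\begin{remark*}
Consider the Kloosterman sums $S_{\alpha,\beta}(m,n,c)$ for the Weil representation of an even lattice of odd rank $g$ and determinant $\Delta$. Suppose that $(-1)^{(g-1)/2}m$ is a fundamental discriminant and $n\ne0$. Andersen, Anderson, and Woodall \cite[Theorems~2.1 and 2.2]{AAW} show that $c^{-1/2}S_{\alpha,\beta}(m,n,c)$ is a constant multiple of $\sum\xi(\nu,c)e(\nu/\Delta c)$, where $\nu$ runs modulo $\Delta c$ through a fixed class modulo $\Delta$. The function $\xi(\nu,c)$ is bounded and multiplicative in $c$. For $(c,2\Delta m)=1$ it is a fixed quadratic character of $c$ times the indicator of $\nu^2\equiv mn\pmod c$. Hence these sums are of type $x^2-mn$, and Corollary~\ref{cor:type} applies to them and to their real and imaginary parts.
\end{remark*}

\begin{proof}[Proof of Corollary~\ref{cor:clt}]
Let $Y$ be the random variable in question and let $V=\frac{\pi^2}{12}\delta_D\log\log X$. We have $\tau(t)=\delta_D(1+\frac{\pi^2}{24}t^2+O(t^3))$ as $t\to0$. So Theorem~\ref{thm:main} with $t=z/\sqrt V$ and with $t=0$ gives $\E e^{zY}\to e^{z^2/2}$ for $0\le z\le1$. The functions $\E e^{zY}$ are holomorphic and uniformly bounded for $0<\operatorname{Re}z<1$, so by Vitali's theorem the convergence holds in that strip. L\'evy's theorem on the line $\operatorname{Re}z=\frac12$ shows that the law of $Y$, weighted by $e^{y/2}$, converges weakly to the Gaussian law with the same weight. Hence the probability of each bounded interval converges to its Gaussian measure.
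\end{proof}

\section{Background}\label{sec:background}

\subsection{Sieve bounds}

We use two standard consequences of the upper bound sieve (see \cite[Chapter~6]{IK}). First, for $Z\ge2$ there are weights $|\vartheta_j|\le1$, supported on $j\le Z$, such that $\vartheta(m)=\sum_{j\mid m}\vartheta_j$ is nonnegative, is at least $1$ when $m$ has no prime factor $p\le Z$, and satisfies
\begin{equation}\label{eq:weights}
 \sum_{m\le N}\vartheta(m)\ll\frac N{\log Z}\qquad(N\ge Z^2).
\end{equation}
Second, for $z>1$, a reduced residue class modulo $s$ contains
\begin{equation}\label{eq:rough}
 \ll\frac N{\varphi(s)\log z}+z^2
\end{equation}
integers $m\le N$ without a prime factor $p\le z$. We also recall that $O(Xy^{-1/2})$ integers $c\le X$ are divisible by a prime power $q>y$ which is not prime. Since $B^{\omega(c)}\ll c^\ep$, such $c$ are negligible whenever $y$ is a fixed power of $X$.

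The next lemma follows the method of Erd\H os \cite{erdos} and Shiu \cite{shiu}. Upper bounds of this strength for ordinary Kloosterman sums are in \cite{JL,xi}.

\begin{lemma}\label{lem:upper}
If $B\geq 2$ and $|F_q|\le B$ for all $q$, then $\sum_{c\le X}|F(c)|\ll_BM(X)$ for $X\ge 2$.
\end{lemma}

\begin{proof}
We may assume that $X$ is large. Put $C_0=8\log(2B)$ and $\delta=e^{-3C_0}/8$. Discard the $c\le X^{1/4}$ and the $c$ divisible by a prime power $q>X^\delta$ which is not prime. Order the $q\parallel c$ by the size of the underlying prime, let $s$ be the longest initial product with $s\le X^{1/4}$, and let $m=c/s$. The least prime factor of $m$ lies in $(X^{1/(j+1)},X^{1/j}]$ for some $j\ge1$. Then $\omega(m)\le j$, so $|F(c)|\le B^j|F(\bar m;s)|$. By \eqref{eq:rough} with $z=X^{1/(8j)}$, the $c$ with given $s$ and $j$ contribute
\[
 \ll jB^j\frac X{\log X}\cdot\frac{\lambda(s)}s.
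\]
For $j<8$ the sum over $s$ is $\ll M(X)$.

Suppose that $j\ge8$. The prime power following $s$ is at most $X^{1/8}$, so $s>X^{1/8}$, and all prime factors of $s$ are at most $X^{1/j}$. We must have $X^{1/j}>e^{3C_0}$, since otherwise $s$ is a product of at most $e^{3C_0}$ prime powers, each at most $X^\delta$. Thus $\varsigma=C_0j/\log X$ is at most $\frac13$. Since $p^\varsigma-1\ll_B\varsigma\log p$ for $p\le X^{1/j}$, Rankin's trick gives
\[
 \sum_s\frac{\lambda(s)}s\le X^{-\varsigma/8}\prod_{p\le X^{1/j}}\Bigl(1+\frac{\lambda(p)p^\varsigma}p+O_B(p^{-4/3})\Bigr)\ll_B(2B)^{-j}\exp\Bigl(\sum_{p\le X}\frac{\lambda(p)}p\Bigr).
\]
The resulting sum over $j$ converges.
\end{proof}

\subsection{Local factors}

In the rest of this section $Q$ is a positive multiple of $2a_0\disc f$. Either $f$ is arbitrary and $t>0$ is fixed, or we are in the \emph{quadratic case}, where $f=x^2-D$ and all estimates are uniform for $0\le t\le t_0$. Let $g_t(v)$ be the mean of $|W_f(a;v)|^t$ over the reduced residues $a$ if $(v,Q)=1$, and let $g_t(v)=0$ otherwise. This function is multiplicative. For $p\nmid Q$ let $\sigma_p$ be the Frobenius element at $\mathfrak p$.

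\begin{lemma}\label{lem:local}
Let $h$ be a rational number whose numerator and denominator divide $Q^\infty$, and let $\psi$ be a character modulo a power of $Q$. Define $F_q(a)=\psi(q)|W_f(ha;q)|^t$ for $(q,Q)=1$, and $F_q=0$ otherwise. Then $F$ is admissible with respect to a polynomial with roots $h\alpha_1,\dots,h\alpha_d$, and for some $\kappa>0$
\begin{equation}\label{eq:gp}
 g_t(p)=I_{\sigma_p}(t)+O(p^{-\kappa}).
\end{equation}
In the quadratic case the signed system $F_q(a)\sgn W_f(ha;q)$ is also admissible, and its mean at $p$ is $O(1/p)$. The parameters of both systems are then independent of $t$.
\end{lemma}

\begin{proof}
For $(q,Q)=1$ we have $|W_f(a;q)|\le d$. If $f$ has $\rho\ge1$ roots modulo $p>d$, then the mean of $|W_f(a;p)|^2$ over $a\neq0$ is $\rho(p-\rho)/(p-1)\ge1$. It follows that $\lambda(p)\ge d^{-2}$ for such $p\nmid Q$. If $\rho=0$ then $F_p=0$. Together with the Chebotarev density theorem this gives (A1) and (A2).

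Number the $\alpha_i$ so that $\sigma_p$ fixes exactly $\alpha_1,\dots,\alpha_\rho$. These reduce to the roots $\nu_1,\dots,\nu_\rho$ of $f$ modulo $p$. Let $G(\theta)=|e(\theta_1)+\dots+e(\theta_\rho)|^t$, and let $G_H$ be its Fej\'er mean of degree $H$ in each variable. The Fej\'er kernel has mass $O(H^{-1/2})$ outside $|\theta|\le H^{-1/2}$, and $G$ is H\"older continuous, so $G-G_H\ll H^{-\min(t,1)/2}$. Thus (A3) holds with $T_p(a)=\psi(p)G_H(ha\nu_1/p,\dots,ha\nu_\rho/p)$ and with $R_p$ constant.

Now take $H=\lfloor p^{1/(2d!)}\rfloor$ with $p$ large. A nonzero element of $a_0\cB(H)$ is an algebraic integer whose norm is less than $p$ in absolute value. So for $|k_i|\le H$ we have $\sum k_i\nu_i\equiv0\pmod p$ if and only if $\sum k_i\alpha_i=0$. Hence the mean of $G_H(a\nu_1/p,\dots,a\nu_\rho/p)$ over $a$ modulo $p$ equals the integral defining $I_{\sigma_p}(t)$ with $G_H$ in place of $G$. This proves \eqref{eq:gp}.

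In the quadratic case $W_f(a;p)=2\cos(2\pi a\nu/p)$ with $p\nmid\nu$, and this is never zero because $p$ is odd. Let $G(\theta)$ be $|2\cos2\pi\theta|^t$, or this function times $\sgn\cos2\pi\theta$. The variation of $G$ is bounded uniformly in $t$, which gives both statements about means with error $O(1/p)$. Put $\delta=H^{-1/4}$. At distance at least $\delta/2$ from $\pm\frac14$ we have $G'\ll1/\delta$, so $G-G_H\ll\delta$ at distance at least $\delta$. Let $R$ be $\delta$ plus the Fej\'er mean of the indicator of the $2\delta$-neighborhood of $\pm\frac14$. Then $G-G_H\ll R$ everywhere and $\int_0^1R\ll\delta$. Since $H<p$, the mean of $R(ha\nu/p)$ over $a$ modulo $p$ equals $\int_0^1R$, and (A3) follows.
\end{proof}

\subsection{Multiplicative functions}

We use the following form of the Landau--Selberg--Delange theorem \cite[Theorem~1]{GK}. If $g$ is multiplicative, $|g(q)|\le B$, and $\sum_{p\le x}g(p)\log p=zx+O_A(x(\log x)^{-A})$ for every $A$, then
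\begin{equation}\label{eq:LSD}
 \sum_{v\le X}g(v)=X(\log X)^{z-1}\biggl(\frac1{\Gamma(z)}\prod_p\Bigl(1-\frac1p\Bigr)^z\sum_{j\ge0}\frac{g(p^j)}{p^j}+O\Bigl(\frac1{\log X}\Bigr)\biggr).
\end{equation}
The implied constant depends only on $B$ and on the constants in the hypothesis.

\begin{lemma}\label{lem:mult}
Let $Q'>1$ be a power of $Q$, and let $\cH\subseteq(\Z/Q'\Z)^\times$ be generated by the primes $p\nmid Q$ modulo which $f$ has a root. There is a constant $\gamma(t)>0$, independent of $Q'$ and continuous in $t$ in the quadratic case, such that for every character $\psi$ modulo $Q'$
\[
 \sum_{v\le X}\psi(v)g_t(v)=\bigl(\gamma(t)\mathbf 1_{\psi|_\cH=1}+o(1)\bigr)X(\log X)^{\tau_f(t)-1}.
\]
If $\chi$ is a nonprincipal character to a modulus $n$ coprime to $Q$, then the sum of $\chi\psi g_t$ is $o(X(\log X)^{\tau_f(t)-1})$. Also $\sum_{p\le X}g_t(p)/p=\tau_f(t)\log\log X+O(1)$.
\end{lemma}

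\begin{proof}
We treat both sums together by allowing $n=1$ and $\chi=1$. Regard $\chi\psi$ as a character of $\Gal(\LL(\zeta_{Q'n})/\Q)$. By \eqref{eq:gp} and the Chebotarev theorem with its classical error term \cite{LO}, the function $g=\chi\psi g_t$ satisfies the hypothesis of \eqref{eq:LSD}, where $z$ is the mean of $\chi\psi(\sigma)I_\sigma(t)$ over this group. Partial summation gives the last assertion.

If $n=1$ and $\psi$ is trivial on $\cH$, then $g=g_t$ and $z=\tau_f(t)$. We let $\gamma(t)$ be the constant in \eqref{eq:LSD}. In the quadratic case the product converges uniformly and its factors are continuous in $t$.

In the other cases there is a $\sigma$ which fixes a root of $f$ and has $\chi\psi(\sigma)\neq1$. For $n=1$, take the Frobenius element of one of the generators $p$ of $\cH$ with $\psi(p)\ne1$. For $n>1$, the fields $\LL(\zeta_{Q'})$ and $\Q(\zeta_n)$ have no ramified prime in common, so we can take $\sigma$ trivial on the former with $\chi(\sigma)\ne1$. For this $\sigma$ we have $I_\sigma(2)\ge1$, hence $I_\sigma(t)\ge d^{-2}$. Therefore $\tau_f(t)-\operatorname{Re}z$ is bounded below by a positive constant, and \eqref{eq:LSD} gives the result.
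\end{proof}

\section{Proof of Theorem~\ref{thm:mean}}\label{sec:proof}

Let $F$ be admissible, and write $\cL=\log X$ and $M=M(X)$. Note that $M\ge X/\cL$. Unless stated otherwise, implied constants depend only on $f,B,\kappa$. We take $X$ large in terms of all other parameters, and the terms $o(1)$ are uniform in $F$.

Let $0<\eta<\frac1{10}$ and $Z=X^\eta$. We write $c=sm$, where $s$ is the product of the $q\parallel c$ with $q\le Z$. The proof has the following steps.
\begin{enumerate}
\item We restrict to moduli for which $s$ has many prime factors of size $\cL^{O(1)}$.
\item We use these primes to show that $F(\bar m;s)$ does not correlate with $e(a\bar s/m)$, even if $a$ depends arbitrarily on $m$, apart from a few special values of $a$.
\item We deduce that $F_p$ can be replaced by its mean for $p>Z$.
\item We replace $F_q$ by its mean for $w<q\le Z$.
\end{enumerate}

\subsection{Typical moduli}

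Let $A_1,A_2,A_3$ be integers with $1\le A_1<A_2<A_3-1$, and put
\[
 k=6A_2,\qquad \mathcal I_1=(\cL^{A_1},\cL^{A_2}],\qquad \mathcal I_2=(\cL^{A_2+1},\cL^{A_3}].
\]
Let $\cS$ be the set of $s\le X^{1/10}$ such that every $q\parallel s$ is at most $Z$, and such that $p\parallel s$ for at least one prime in $\mathcal I_1$ and at least $k$ primes in $\mathcal I_2$. Let $\cM$ be the set of squarefree $m\le X$ with at least two prime factors, all exceeding $Z$. Each $m\in\cM$ has at most $1/\eta$ prime factors. We call $c=sm$ \emph{typical} if $s\in\cS$ and $m\in\cM$, and we write $\sum_{s,m}$ for a sum over the typical $c\le X$.

\begin{lemma}\label{lem:typical}
The sum of $|F(c)|+|F^{(w)}(c)|$ over the $c\le X$ which are not typical is
\[
 \ll M\Bigl(\eta^{\kappa/2}+(A_1/A_2)^\kappa+2^k\bigl((A_2+1)/A_3\bigr)^{\kappa/2}+o(1)\Bigr).
\]
\end{lemma}

\begin{proof}
We may ignore the $c$ divisible by a prime power $q>Z$ which is not prime. If $\theta$ is multiplicative and $0\le\theta(q)\le3$, then Lemma~\ref{lem:upper} gives
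\[
 \sum_{c\le X}\theta(c)\bigl(|F(c)|+|F^{(w)}(c)|\bigr)\ll M\exp\Bigl(\sum_{p\le X}\frac{(\theta(p)-1)\lambda(p)}p\Bigr).
\]
We apply this four times, with $\theta(q)=1$ except as specified. Taking $\theta(q)=q^{1/\log Z}$ for $q\le Z$ shows that the $c$ with $s>X^{1/10}$ contribute $\ll Me^{-1/(10\eta)}$. Taking $\theta(p)=\frac12$ for $p>Z$ and using (A1) shows that the $c$ with $\omega(m)\le1$ contribute $\ll M\eta^{\kappa/2}$. Taking $\theta(p)=0$ on $\mathcal I_1$, and then $\theta(p)=\frac12$ on $\mathcal I_2$, handles the remaining two conditions in the same way.
\end{proof}

\subsection{Kloosterman fractions with arbitrary numerators}

Let $m\in\cM$ and $a\in\Z/m\Z$. We call the pair $(a,m)$ \emph{generic} if there is no integer $j$ with $|j|\le\sqrt Z$ and $a_0a\equiv j\pmod m$.

\begin{proposition}\label{prop:key}
Let $E>0$, and suppose that $A_1$ is sufficiently large in terms of $E,f,B,\kappa$. Let $G$ be an admissible system, and let $z(a,m)$ be complex numbers, supported on generic pairs, with $\sum_a|z(a,m)|\le1$ for each $m$. Then
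\[
 \sum_{s\in\cS}\biggl|\sum_{\substack{m\in\cM\\m\le X/s}}G(\bar m;s)\sum_{a(m)}z(a,m)\,e\pfrac{a\bar s}m\biggr|\le X\cL^{-E}.
\]
\end{proposition}

Some condition on $a$ is needed, because $e(\bar m/s)e(\bar s/m)=e(1/sm)$ does not oscillate. Small prime factors of $s$ were used in sums of $e(a\bar s/m)$ by Karatsuba \cite{karatsuba}, but here we must also deal with $G(\bar m;s)$, which links all the variables. We do so by restricting some of the prime factors of $s$ to a random sample, which is so small that we can fix $a$ and $m$ modulo all of its elements at once. This resembles the exhaustive sampling of Arora, Karger, and Karpinski \cite{AKK}.

\begin{proof}
In this proof, implied constants may also depend on $E,\eta,A_1,A_2,A_3$.

\emph{Step 1: reduction to one frequency.} For each $s\in\cS$ fix a factorization $s=\ell yr$ with $y=y_1\cdots y_k$, where $\ell\in\mathcal I_1$ and $y_1,\dots,y_k\in\mathcal I_2$ are distinct primes which divide $s$ exactly. Then
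\[
 G(\bar m;s)=G_\ell(\bar{myr})\,G(\bar{m\ell};yr).
\]
Let $C_1=(E+B+1)/\kappa$ and $H=\lfloor\cL^{C_1}\rfloor$. If $A_1\ge C_1/\kappa$, then (A3) applies at $\ell$. Replacing $G_\ell$ by $T_\ell$ causes an error of at most
\[
 \sum_{s\in\cS}B^{\omega(s)}\sum_{\substack{m\le X/s\\\ell\nmid m}}R_\ell(\bar{myr})\ll XH^{-\kappa}\sum_{s\le X}\frac{B^{\omega(s)}}s\ll X\cL^{-E-1}.
\]
We expand $T_\ell$ in additive characters. At the cost of a factor $B(3H)^d$, we may fix $\beta\in\cB(H)$, keep only the $\ell$ for which $\beta$ is congruent to an integer $b_\ell$ modulo the chosen prime $\mathfrak l$ above $\ell$, and replace $T_\ell(x)$ by $e(b_\ell x/\ell)$.

Next we fix $r$ and one of the $O((\log\cL)^{k+1})$ boxes $L<\ell\le2L$, $Y_i<y_i\le2Y_i$, where $L$ and the $Y_i$ are powers of $2$. Put $N=X/(rLY_1\cdots Y_k)$. If these choices arise from some $s\in\cS$, then $N\ge X^{9/10}$. Their contribution is at most $B^{\omega(r)+k}LY_1\cdots Y_k\,U$, where
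\[
 U=\frac1L\sum_\ell\E_y\mathbf 1_{\ell\nmid y}\biggl|\sum_{\substack{(a,m)\\m\le X/(\ell yr)}}z(a,m)\,\Phi_{\ell,y}(m)\,e\Bigl(\frac{b_\ell\bar{myr}}\ell+\frac{a\bar{\ell yr}}m\Bigr)\biggr|.
\]
Here $\ell$ runs over the primes in $(L,2L]$ with $\ell\nmid r$ for which $b_\ell$ exists, and $\E_y$ is the mean over \emph{all integers} $y_i\in(Y_i,2Y_i]$. The function $\Phi_{\ell,y}(m)$ is $B^{-\omega(r)-k}G(\bar{m\ell};yr)$ if $(\ell,y_1,\dots,y_k,r)$ is one of the chosen factorizations, and it is zero otherwise. It has period $yr$ and is bounded by $1$. We will prove that
\begin{equation}\label{eq:U}
 U\ll N(\cL/L)^{1/2}.
\end{equation}
Since $L\ge\frac12\cL^{A_1}$, summing over $\beta$, $r$, and the boxes then gives a total of
\[
 \ll X\cL^{C_1d+B+(1-A_1)/2}(\log\cL)^{k+1},
\]
which is $O(X\cL^{-E-1})$ when $A_1\ge2(C_1d+B+E)+5$.

\emph{Step 2: reciprocity.} Let $a'$ be the integer with $0\le a'<m$ and $a'\equiv a\bar r\pmod m$. We have
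\[
 \frac{a'\bar{\ell y}}m\equiv-\frac{a'\bar{my}}\ell-\frac{a'\bar{m\ell}}y+\frac{a'}{m\ell y}\pmod1.
\]
Hence the exponential in $U$ equals
\begin{equation}\label{eq:recip}
 e\Bigl(\frac{h_\ell(a,m)\bar y}\ell\Bigr)e\Bigl(-\frac{a'\bar{m\ell}}y\Bigr)+O\Bigl(\frac1L\Bigr),\qquad h_\ell(a,m)=(b_\ell-ra')\bar{rm}\in\Z/\ell\Z.
\end{equation}
We claim that two generic pairs with $\gcd(m_1,m_2)=1$ satisfy
\begin{equation}\label{eq:collide}
 \#\{\ell:h_\ell(a_1,m_1)=h_\ell(a_2,m_2)\}\ll\cL.
\end{equation}
For each such $\ell$, the prime $\mathfrak l$ divides the algebraic integer
\[
 \varrho=a_0(\beta-ra_1')m_2-a_0(\beta-ra_2')m_1.
\]
Suppose that $\varrho=0$. Since $m_1\ne m_2$, the number $\beta$ is rational, so $j=a_0\beta$ is an integer with $j\ll H$. Reducing the equation $\varrho=0$ modulo $m_1$ gives $a_0a_1\equiv j\pmod{m_1}$, which is impossible for a generic pair. So the norm of $\varrho$ is a nonzero integer of size $X^{O(1)}$. It is divisible by every $\ell$ counted in \eqref{eq:collide}, and the claim follows.

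\emph{Step 3: sampling.} Let $J=\lceil\cL^{1/2}\rceil$. For $i\le k$ and $j\le J$, choose integers $y_{ij}\in(Y_i,2Y_i]$ uniformly and independently. Let $\E'_y$ denote the mean over the $J^k$ tuples $(y_{1j_1},\dots,y_{kj_k})$, and let $\E$ denote the expectation over the sample. Then $\E_y=\E\,\E_y'$. Each product $y$ occurring in $\E_y'$ divides
\[
 \Pi=\prod_{i,j}y_{ij}\le(2\cL^{A_3})^{kJ}=X^{o(1)}.
\]
Nevertheless these products are well distributed modulo $\ell$. Define
\[
 \Delta=\frac1L\sum_\ell\max_{h\not\equiv0\,(\ell)}\bigl|\E_y'\mathbf 1_{\ell\nmid y}\,e(h\bar y/\ell)\bigr|.
\]
We expand $\mathbf 1_{\ell\nmid y}e(h\bar y/\ell)$ in characters $\chi(y)$ modulo $\ell$. The coefficients are Gauss sums divided by $\ell-1$, so the maximum is at most
\[
 \frac1{\ell-1}+\frac{\sqrt\ell}{\ell-1}\sum_{\chi\ne\chi_0}\prod_{i=1}^k\Bigl|\frac1J\sum_{j\le J}\chi(y_{ij})\Bigr|.
\]
For $\chi\ne\chi_0$ we have $|\E\chi(y_{ij})|\le\ell/Y_i\ll1/\cL$. Each of the $k$ independent factors therefore has mean square $O(\cL^{-1/2})$. Since $k=6A_2$ and $L\le\cL^{A_2}$, we obtain
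\begin{equation}\label{eq:Delta}
 \E\Delta\ll L^{-1}+L^{1/2}\cL^{-k/4}\ll L^{-1}.
\end{equation}

\emph{Step 4: Cauchy's inequality on cells.} Fix the sample. We divide the generic pairs with $m\le N$ into cells $\cC$ according to the class of $m$ modulo $r\Pi$, the class of $a'$ modulo $\Pi$, and the interval $((i-1)N/L,iN/L]$ containing $m$. There are at most $rL\Pi^2$ cells, and they do not depend on $\ell$.

For each $\ell$ and each $y$ from the sample, the factor $\Phi_{\ell,y}(m)e(-a'\bar{m\ell}/y)$ is constant on every cell. The condition $m\le X/(\ell yr)$ cuts at most one of the intervals, and that interval contributes $O(N/L)$. By \eqref{eq:recip}, it follows that
\begin{equation}\label{eq:cells}
 U\le\E\sum_\cC U_\cC+O\Bigl(\frac NL\Bigr),\qquad
 U_\cC=\frac1L\sum_\ell\E_y'\mathbf 1_{\ell\nmid y}\Bigl|\sum_{(a,m)\in\cC}z(a,m)\,e\Bigl(\frac{h_\ell(a,m)\bar y}\ell\Bigr)\Bigr|.
\end{equation}
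Let $Z_\cC$ be the sum of $|z(a,m)|$ over $\cC$. Let $D_\cC$ be the sum of $|z(a_1,m_1)z(a_2,m_2)|$ over the pairs of elements of $\cC$ with $\gcd(m_1,m_2)>1$. We apply Cauchy's inequality to $U_\cC$ and expand the square. For coprime $m_1,m_2$, the primes $\ell$ with $h_\ell(a_1,m_1)=h_\ell(a_2,m_2)$ are controlled by \eqref{eq:collide}, and the others by $\Delta$. Thus
\begin{equation}\label{eq:UC}
 U_\cC^2\ll Z_\cC^2\,(\Delta+\cL/L)+D_\cC.
\end{equation}

Clearly $\sum_\cC Z_\cC\le N$. The sum $\sum_\cC D_\cC$ is at most the number of $m_1,m_2\in\cM$, both at most $N$, which are congruent modulo $r$ and share a prime factor. This prime exceeds $Z$, so it does not divide $r$. Therefore
\[
 \sum_\cC D_\cC\le\frac N\eta\Bigl(\frac N{rZ}+1\Bigr)\ll\frac{N^2}{rZ},
 \qquad
 \sum_\cC D_\cC^{1/2}\ll\Bigl(rL\Pi^2\cdot\frac{N^2}{rZ}\Bigr)^{1/2}\ll\frac NL,
\]
where the last step uses $L\Pi=X^{o(1)}$ and $Z=X^\eta$. Combining this with \eqref{eq:Delta}, \eqref{eq:cells}, and \eqref{eq:UC}, we get
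\[
 U\ll N(\E\Delta+\cL/L)^{1/2}+N/L\ll N(\cL/L)^{1/2},
\]
which is \eqref{eq:U}.
\end{proof}

\subsection{The large primes}

\begin{lemma}\label{lem:large}
There is a $\delta>0$, depending only on $B$ and $\kappa$, such that if $A_1$ is sufficiently large in terms of $\eta,f,B,\kappa$, then
\[
 \sum_{s,m}F(\bar m;s)\bigl(F(\bar s;m)-\av F(m)\bigr)\ll(\eta^{\delta\kappa}+o(1))M.
\]
\end{lemma}

\begin{proof}
Let $H=\lfloor\cL^{(B+2)/\kappa}\rfloor$. Since $\sum_{s,m}B^{\omega(s)}\ll X\cL^B$, an error $O_\eta(H^{-\kappa})$ in $F(\bar s;m)$ contributes $O_\eta(X\cL^{-2})=o(M)$. We take $A_1$ so large that Proposition~\ref{prop:key} holds with $E=2+d(B+2)/(\kappa\eta)$. Then coefficients on generic pairs with $\sum_a|z(a,m)|\ll_\eta H^{d/\eta}$ also contribute $o(M)$.

For $p>Z$ choose $T_p,R_p$ as in (A3), with $T_p=R_p=0$ if $F_p=0$. Then
\begin{equation}\label{eq:approx}
 F(\bar s;m)=\prod_{p\mid m}T_p\bigl(\bar{sm/p}\bigr)+O_\eta\Bigl(\sum_{p\mid m}R_p\bigl(\bar{sm/p}\bigr)\Bigr).
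\end{equation}
We expand both terms in additive characters, using $e(a\bar s/m)=\prod_{p\mid m}e\bigl(a\,\bar{sm/p}/p\bigr)$.

Consider first the error term. We bound $|F(\bar m;s)|$ by $B^{\omega(s)}$, which comes from the admissible system $G_q=B$. The constant terms of the $R_p$ are $O(H^{-\kappa})$. Their other terms involve residues $a$ which are nonzero modulo exactly one prime $p\mid m$. Such a pair $(a,m)$ is generic, since $m/p>Z$ would have to divide $j$, forcing $j=0$. So the error term contributes $o(M)$.

The product in \eqref{eq:approx} is $\sum_az(a,m)e(a\bar s/m)$ with $z(a,m)=\prod_{p\mid m}\widehat T_p(a)$, and $\sum_a|z(a,m)|\ll_\eta H^{d/\eta}$. The generic pairs contribute $o(M)$. By (A3),
\begin{equation}\label{eq:That}
 \widehat T_p(b)=\frac1{p-1}\sum_{x(p)^\times}F_p(x)e(-bx/p)+O(H^{-\kappa}),
\end{equation}
so $z(0,m)=\av F(m)+O_\eta(H^{-\kappa})$. It remains to treat the residues $a\equiv j\bar{a_0}$ with $0<|j|\le\sqrt Z$. These are nonzero and distinct modulo each $p\mid m$.

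We claim that $|\widehat T_p(b)|\le(1-\delta)\lambda(p)$ for $b\neq0$. By (A2) we may assume that $F_p$ is real and $\lambda(p)\ge\kappa$. The main term of \eqref{eq:That} is then bounded by the mean of $|F_p(x)|\,|\cos(2\pi bx/p+\phi)|$ for some real $\phi$. Choose $0<\delta<\frac14$ so that, for all large $p$ and all $\phi$, the cosine exceeds $1-4\delta$ in absolute value for a proportion at most $\kappa/(2B)$ of the $x$. The mean is then at most
\[
 \lambda(p)-4\delta\bigl(\lambda(p)-\tfrac\kappa2\bigr)\le(1-2\delta)\lambda(p),
\]
and the claim follows.

We apply Cauchy's inequality and Parseval's identity at two of the primes dividing $m$, and the claim at the others. Since $\lambda(p)\ge\kappa$ unless $T_p=0$, this gives
\[
 \sum_{0<|j|\le\sqrt Z}|z(j\bar{a_0},m)|\ll\prod_{p\mid m}(1-\delta)\lambda(p),
\]
with a constant independent of $\eta$. These terms therefore contribute $\ll\sum_{c\le X}G(c)$, where $G_q=|F_q|$ for $q\le Z$ and $G_q=(1-\delta)\lambda(q)$ for $q>Z$. By Lemma~\ref{lem:upper} and (A1), this is $\ll\eta^{\delta\kappa}M$.
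\end{proof}

\subsection{The small primes}

\begin{lemma}\label{lem:small}
For $2\le w\le Z$ we have
\[
 \sum_{s,m}\bigl(F(\bar m;s)-F^{(w)}(\bar m;s)\bigr)\av F(m)\ll_\eta Mw^{-1/3}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:flat}, the difference in parentheses is the sum of $\av F(r)F^\flat(\bar{mr};n)$ over the factorizations $s=rn$ with $(r,n)=1$ and $n\notin\mathcal W$. In particular $n>w$. Fix $r$ and a range $Y<n\le2Y$ with $Y=2^iw$ and $rY\le X^{1/10}$, and put $N=X/(rY)$. For $m\in\cM$ we have $\av F(m)\ll_\eta\vartheta(m)$. By Cauchy's inequality and \eqref{eq:weights}, these terms contribute $\ll_\eta\lambda(r)(N/\log Z)^{1/2}V^{1/2}$, where
\[
 V=\sum_{m\le N}\vartheta(m)\Bigl|\sum_{n\le X/(rm)}\Psi_n(m)\Bigr|^2.
\]
Here $n$ runs over a subset of $(Y,2Y]$ which does not depend on $m$, and $\Psi_n(m)$ is $F^\flat(\bar{mr};n)$ if $(m,n)=1$ and zero otherwise.

We expand the square. If some prime divides exactly one of $n_1,n_2$, then the product of $\Psi_{n_1}$ and the complex conjugate of $\Psi_{n_2}$ has mean zero modulo $n_1n_2$. The same is true along the multiples of any $j$, because the product vanishes there if $(j,n_1n_2)>1$. Opening $\vartheta(m)$, we see that these pairs contribute $\ll ZY^4X^\ep\ll X^{3/5}$ to $V$. There are $O(Y^{1+\ep})$ pairs $n_1,n_2$ with the same prime divisors, and each contributes $O(Y^\ep N/\log Z)$. Since $N\ge X^{9/10}$, we have $V\ll Y^{4/3}N/\log Z$.

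The terms with given $r$ and $Y$ are thus $\ll_\eta\lambda(r)r^{-1}Y^{-1/3}X/\cL$. Summing over $r$ and $Y$ proves the lemma.
\end{proof}

For typical $c$ we have $F(c)=F(\bar m;s)F(\bar s;m)$ and $F^{(w)}(c)=F^{(w)}(\bar m;s)\av F(m)$. By Lemmas~\ref{lem:typical}, \ref{lem:large}, and \ref{lem:small}, the difference in Theorem~\ref{thm:mean}, divided by $M$, is
\[
 O\Bigl(\eta^{\delta\kappa}+\eta^{\kappa/2}+(A_1/A_2)^\kappa+2^{6A_2}\bigl((A_2+1)/A_3\bigr)^{\kappa/2}\Bigr)+O_\eta(w^{-1/3})+o(1).
\]
We choose $\eta$ small, then $A_1$ as in Lemma~\ref{lem:large}, then $A_2$, $A_3$, and $w$ large in turn, and finally $X_0$. The expression is then at most $\ep$ for $X\ge X_0$. \qed

\end{document}
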